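\documentclass[onecolumn,aps,pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{The leading eigenvalue of sparse predator-prey networks has a limit law\\ set by a directed polymer and by short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavity calculations and numerical diagonalisation indicate that linear systems with predator-prey interactions on sparse random graphs can remain stable at infinite size. We prove this and determine the limit law of the stability threshold. For Erd\H{o}s-R\'enyi graphs of any fixed mean degree $c>1$, and bounded couplings with a bounded density, the spectral distribution converges. The real part of the leading eigenvalue converges in law to the larger of a deterministic edge and the rightmost eigenvalue produced by a Poisson family of short cycles. The edge is located where the quenched free energy of a directed polymer on a tree vanishes. The usual criterion, based on the mean of the linearised cavity fields, can overestimate it by an arbitrarily large factor. For an explicit family of couplings at small mean degree, we also prove that there is an oscillatory phase, in which the edge is reached only away from the real axis.
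\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point, a community of $N$ interacting species follows the linear dynamics
\begin{equation}
\partial_t\vec y=-d\,\vec y+\bA\vec y .
\end{equation}
Let $\lambda_1$ be an eigenvalue of the coupling matrix $\bA$ with largest real part. Perturbations decay when $\re\lambda_1<d$, and the slowest mode oscillates when $\lambda_1$ is not real. For dense random matrices $\re\lambda_1$ typically grows as $\sqrt N$, so stability limits diversity \cite{May,AT}.

Mambuca, Cammarota and Neri \cite{MCN} found that sparse networks escape this limit when they are \emph{antagonistic}, meaning that $A_{ij}A_{ji}<0$ on every edge. Although $\|\bA\|$ diverges, $\re\lambda_1$ appears to stay finite, a property they call absolute stability. They also found that $\lambda_1$ is typically nonreal at small mean degree. Their evidence comes from the cavity method \cite{RPC} and from diagonalisation, and it leaves three questions open. Does the spectral distribution converge to the cavity solution? Can hubs or long cycles create a few eigenvalues, invisible to that solution, which destabilise the system? And what do short cycles contribute to $\lambda_1$? Later work proposed a general criterion for absolute stability \cite{VNC}, and studied spectral tails \cite{tails} and diagonal disorder \cite{GVC}, again by nonrigorous and numerical methods.

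The closest rigorous results concern directed graphs. For the unweighted directed Erd\H{o}s-R\'enyi graph, Coste \cite{Coste} obtained a Poisson limit for the characteristic polynomial by the method of Ref.~\cite{BCG}. Sah, Sahasrabudhe and Sawhney \cite{SSS} proved convergence of the spectral distribution, and Coste and Zhu \cite{CZ} located its edge. Regular digraphs were treated by He and Huang \cite{HH}. Han and Song \cite{HS} allow reciprocal couplings, but need the largest variance to vanish, which excludes bounded mean degree. Heiny and Louvaris \cite{HLo} express the outer radius of certain rotationally invariant limit laws through fractional moments. None of these results covers sparse antagonistic matrices, whose spectrum is unbounded and has no rotational symmetry, and whose cavity fields are random even outside the spectrum.

In this paper we answer all three questions. We also give a correction to the criterion used to locate the edge, and we prove that an oscillatory phase exists.

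Section~\ref{sec:model} defines the models and Sec.~\ref{sec:main} states the results. Section~\ref{sec:theory} develops the theory on the infinite tree, and Sec.~\ref{sec:spectra} transfers it to finite matrices. Section~\ref{sec:asym} studies the asymmetry of the couplings, and Sec.~\ref{sec:disc} discusses what remains open. Three lemmas are proved in the appendices.

\subsection{Notation}
Averages are written $\av{\cdot}$, and ``w.h.p.'' means with probability tending to one as $N\to\infty$. We set $\HH=\{z:\re z>0\}$ and $\bX=z-\bA$. The letter $x>0$ denotes a lower bound on $\re z$. Constants $C$ may change from line to line. They may depend on the model and on a compact set containing $z$, but not on $N$.

\section{Model definitions}\label{sec:model}

\subsection{Antagonistic matrices}
Let $G$ be the Erd\H{o}s-R\'enyi graph on $V=\{1,\dots,N\}$ with edge probability $c/N$, where $c>1$ is fixed. Independently for each edge, set
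\begin{equation}
(A_{ij},A_{ji})=\sigma\,(u,-l),
\end{equation}
and set all other entries to zero. Here $\sigma=\pm1$ is a fair sign. The pair $(u,l)$ is independent of $\sigma$ and has a bounded density on $(0,b]^2$, $b\ge1$, that is symmetric in its arguments. We write
\begin{equation}
w=ul,\qquad \theta=\tfrac12\log(u/l),\qquad \kappa=1+b^2/x^2 .
\end{equation}

\subsection{Two examples}
In Model A of Ref.~\cite{MCN}, $u$ and $l$ are independent and uniform on $(0,\sqrt3]$. In the \emph{tunable model}, $w$ is uniform on $[1,2]$ and $\theta$ is independent of $w$ and uniform on $[-h,h]$. The parameter $h>0$ measures how unequal the two directions of an interaction are.

\subsection{Trees, paths and cycles}
Locally, $G$ converges to a Galton-Watson tree with Poisson$(c)$ offspring, root $o$ and the same edge weights. Lemma~\ref{lem:memory} shows that the recursion
\begin{equation}\label{eq:g}
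g_v(z)=\frac1{\zeta_v(z)},\qquad \zeta_v(z)=z+\sum_{j\text{ child of }v}w_{vj}\,g_j(z)
\end{equation}
defines random analytic functions on $\HH$. Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta_o$, and let $(u_i,l_i)$ be further independent copies of $(u,l)$. Put $K_0=1$, $K_1=\zeta_1$, $K_n=\zeta_nK_{n-1}+w_{n-1}K_{n-2}$, and
\begin{equation}\label{eq:phi}
f_n=\frac{u_1\cdots u_n}{K_n},\qquad
\Lambda_s(z)=\log c+\lim_{n\to\infty}\frac1n\log\av{|f_n(z)|^s},\qquad
\varphi(z)=\min_{0<s\le2}\frac{\Lambda_s(z)}{s}.
\end{equation}
The function $\varphi$ has the form of the quenched free energy of a directed polymer on a tree \cite{DS}. Replacing the limit by its $n$th term changes $\varphi$ by at most $(\log\kappa)/n$, see Eq.~(\ref{eq:quasi}). We define
\begin{equation}
x^*=\sup\big(\{0\}\cup\{\re z:\ z\in\HH,\ \varphi(z)>0\}\big).
\end{equation}

A \emph{dressed cycle} $\mathcal C$ of length $\ell\ge3$ is a cycle with independent antagonistic couplings, forming an $\ell\times\ell$ matrix $\bA_{\mathcal C}$, with an independent tree attached to each vertex. Its characteristic function is
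\begin{equation}
\chi_{\mathcal C}(z)=\det\big[\operatorname{diag}(\zeta_1(z),\dots,\zeta_\ell(z))-\bA_{\mathcal C}\big].
\end{equation}
Let $\pi_\ell(d)$ be the probability that $\chi_{\mathcal C}$ has a zero with $\re z>d$. The \emph{Poisson family} contains, independently for each $\ell\ge3$, a Poisson number of independent dressed cycles with mean $c^\ell/2\ell$.

\section{Main results}\label{sec:main}

\subsection{The stability threshold has a limit law}

\begin{theorem}\label{thm:main}
For every antagonistic model of Sec.~\ref{sec:model}, the following hold.
\begin{enumerate}
\item[(i)] The empirical spectral distribution of $\bA$ converges weakly, in probability, to a deterministic law $\rho$. The supremum of $\re z$ on the support of $\rho$ is $x^*$.
\item[(ii)] We have $\varphi<0$ for $\re z>x^*$. Let $\mathcal O$ be the connected component of $\{\varphi<0\}$ that contains this half-plane. The point process of eigenvalues in $\mathcal O$ converges in law to the zeros in $\mathcal O$ of the functions $\chi_{\mathcal C}$ of the Poisson family.
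\item[(iii)] $\re\lambda_1$ converges in law to a random variable $x_\infty\ge x^*$ with
\begin{equation}\label{eq:law}
\Prob[x_\infty\le d]=\exp\Big(-\sum_{\ell\ge3}\frac{c^\ell}{2\ell}\,\pi_\ell(d)\Big),\qquad d\ge x^* .
\end{equation}
The series is finite for every $d>x^*$, and $x_\infty\le\max\{b,\sqrt{c\av{u^2}}\}$.
\end{enumerate}
\end{theorem}

Thus $x^*$ is a sharp threshold. For $d<x^*$ a positive fraction of all modes is unstable. For $d>x^*$ the system is stable with probability bounded away from zero, and only short cycles can destabilise it. In particular, Model A is stable w.h.p.\ whenever $d>\max\{\sqrt3,\sqrt c\}$.

Absolute stability alone needs much less. For a directed cycle $\vec{\mathcal C}$ with $|\mathcal C|\ge3$ vertices, let $A(\vec{\mathcal C})$ be the product of the entries along it.

\begin{proposition}\label{prop:general}
If an antagonistic matrix with zero diagonal, on any graph, satisfies $\sum_{\vec{\mathcal C}}|A(\vec{\mathcal C})|\,d^{-|\mathcal C|}<\log2$, then $\re\lambda_1<d$.
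\end{proposition}

Suppose that a random graph has on average at most $C^\ell$ cycles of length $\ell$, and that its edges carry independent, exchangeable pairs of couplings with uniformly bounded absolute means. Markov's inequality then gives $\Prob[\re\lambda_1\ge d]=O(d^{-3})$, uniformly in $N$. This proves the criterion of Ref.~\cite{VNC} for such ensembles.

\subsection{The mean cavity field can misplace the edge}
The algorithm of Refs.~\cite{MCN,GVC} is formulated in terms of the \emph{mean} of a small perturbation of the cavity fields. This mean grows at the rate $\Lambda_2$, which suggests the edge $x_2=\sup\{\re z:\Lambda_2(z)>0\}$. When the minimum in Eq.~(\ref{eq:phi}) lies at $s<2$, however, the mean is dominated by rare paths.

\begin{theorem}\label{thm:mean}
In the tunable model, for each $c>1$ there is $v<1$ such that $x^*\le\sqrt2\,e^{vh}$ and $x_2\ge e^h/(C\sqrt h)$ for all large $h$, with $C$ independent of $h$.
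\end{theorem}

\subsection{An oscillatory phase exists at small mean degree}

\begin{theorem}\label{thm:osc}
Let $c>1$ and $2c\log c<1$, that is, $c<1.4215\ldots$ In the tunable model there is a nonempty open interval of $h$ for which $x^*>0$, while the whole positive real axis lies in $\mathcal O$.
\end{theorem}

In this phase the set $\{z:\re z=x^*,\ \varphi(z)=0\}$ is compact, nonempty and disjoint from the real axis. By Theorem~\ref{thm:main}, $\lambda_1$ approaches this set unless it is produced by a short cycle.

\section{Theory for infinitely large antagonistic matrices}\label{sec:theory}

\subsection{Matchings and cycles}
For a graph with edge weights $0\le w\le b^2$ and vertex activities $a_v$ with $\re a_v\ge x$, let
\begin{equation}
M_S=\sum_{\text{matchings }m\text{ of }S}\ \prod_{e\in m}w_e\prod_{v\in S\text{ unmatched}}a_v .
\end{equation}
On $G$ we take $a_v=z$. The polynomial $K_n$ is that of a path with activities $\zeta_i$. Following Heilmann and Lieb \cite{HL}, induction on $|S|$ gives $M_S\ne0$ and
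\begin{equation}\label{eq:HL}
\gamma^S_v:=\frac{M_{S\setminus v}}{M_S}=\Big(a_v+\sum_{j\in S}w_{vj}\gamma_j^{S\setminus v}\Big)^{-1},\qquad \re\gamma_v^S>0,\qquad|\gamma_v^S|\le\frac1x .
\end{equation}
Three consequences will be used repeatedly:
\begin{gather}
\kappa^{-1}\le|M_{G-e}/M_G|\le\kappa,\label{eq:edge}\\
|1-a_v\gamma_v^S|\le b^2\deg(v)/x^2,\label{eq:deg}\\
\big|\log|M(a)|-\log|M(a')|\big|\le\textstyle\sum_v|a_v-a'_v|/x.\label{eq:lip}
\end{gather}
The first follows from $M_G=M_{G-e}+w_eM_{G\setminus\{i,j\}}$ for $e=\{i,j\}$, the second from Eq.~(\ref{eq:HL}), and the third from $\partial_{a_v}\log M=\gamma_v$.

In the permutation expansion of $\det\bX$, fixed points and transpositions sum to a matching polynomial. Hence
\begin{equation}\label{eq:F}
F_N(z):=\frac{\det\bX}{M_V}=\sum_\Gamma T_\Gamma,\qquad
T_\Gamma=\frac{M_{V\setminus\Gamma}}{M_V}\prod_{\mathcal C\in\Gamma}\big[-A(\vec{\mathcal C})-A(\vec{\mathcal C}^{-1})\big].
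\end{equation}
Here $\Gamma$ runs over unions of disjoint cycles, $|\Gamma|$ is its number of vertices, and $T_\emptyset=1$. Distinct $T_\Gamma$ are orthogonal under the average over signs, as in Ref.~\cite{GG}. Equation~(\ref{eq:HL}), which needs no upper bound on $w$, gives $|F_N-1|\le\exp(\sum|A(\vec{\mathcal C})|x^{-|\mathcal C|})-1$. This proves Proposition~\ref{prop:general}.

For $|z|\ge R$ and $k\ge1$, Eq.~(\ref{eq:deg}) gives instead
\begin{equation}\label{eq:far}
\sum_{|\Gamma|\ge k}|T_\Gamma|\le\Big(\frac R{|z|}\Big)^k\big(e^{S(R)}-1\big),\qquad
S(R)=\sum_{\vec{\mathcal C}}\prod_{v\in\mathcal C}\frac bR\,e^{b^2\deg(v)/x^2}.
\end{equation}
Given that an $\ell$-cycle is present, the sum of its degrees is dominated by $2\ell+2\,{\rm Bin}(\ell N,c/N)$. Therefore $\av{S(R)}\le\sum_{\ell\ge3}(C/R)^\ell$, where $C$ depends only on $b,c,x$.

\subsection{The polymer free energy}\label{sec:polymer}
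This subsection uses only that the weights are bounded and have integrable logarithms.

\begin{lemma}\label{lem:memory}
Solve Eq.~(\ref{eq:g}) with arbitrary values at depth $n\ge1$ satisfying $\re g_v\ge0$ and $|g_v|\le1/x$. Let $\Delta_n$ be the diameter of the set of resulting values of $\zeta_o(z)$, maximised over $z$ in a compact subset of $\{\re z\ge x\}$. Then $\Delta_n\le2b^2\deg(o)/x$, and $\Delta_n\to0$ almost surely.
\end{lemma}
\begin{proof}
The bound follows from $|g_j|\le1/x$. For any two sequences of boundary values, the differences of the root values are analytic and locally bounded on $\HH$. For fixed $z$ they are at most $C(b/\re z)^{2n}$ times the size of generation $n$, which is almost surely $O(c^n)$. They thus tend to zero for $\re z>b\sqrt c$, and by Vitali's theorem locally uniformly on $\HH$.
\end{proof}

Cutting one edge of a path and using Eq.~(\ref{eq:edge}) shows that $\log\av{|f_n|^s}$ is additive in $n$ up to an error $s\log\kappa$. Hence $\Lambda_s$ exists for all $s\ge0$, and
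\begin{equation}\label{eq:quasi}
\Big|\Lambda_s-\log c-\frac1n\log\av{|f_n|^s}\Big|\le\frac{s\log\kappa}{n}.
\end{equation}
In particular $\Lambda_s(z)$ is jointly continuous. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Lambda_s\ge\log c+s\big(\av{\log|f_1|}-\log\kappa\big).
\end{equation}
Since $c>1$, the minimum in Eq.~(\ref{eq:phi}) is attained away from $s=0$, and $\varphi$ is continuous. The bound $|K_n|\ge(\re z)^n$ gives $x^*\le\sqrt{c\av{u^2}}$. Equations~(\ref{eq:deg}) and (\ref{eq:quasi}) with $n=1$ give $\varphi\to-\infty$ as $|z|\to\infty$ with $\re z\ge x$.

For a path $o=v_0,\dots,v_n=v$ in the tree, let
\begin{equation}
W_v=\prod_{i=0}^{n-1}A_{v_iv_{i+1}}^2|g_{v_i}|^2,\qquad Z_n=\sum_{v\text{ at depth }n}W_v .
\end{equation}

\begin{lemma}\label{lem:growth}
Fix $z\in\HH$. (a) Almost surely, $\limsup(2n)^{-1}\log Z_n\le\varphi(z)$. (b) If $y<\varphi(z)$, there are $n$, $\mu>1$ and $\omega$ with $\mu\omega>e^{2ny}$, and sets $B_k$ of vertices at depth $nk$, with the following properties. The set $B_k$ is determined by the first $nk$ generations, $W_v\ge\omega^k$ on $B_k$, and with some probability $p_1>0$ we have $|B_k|\ge\mu^k$ for all large $k$.
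\end{lemma}

The proof is in Appendix~\ref{app:growth}. On survival, the functions $(2n)^{-1}\log Z_n(z)$ are subharmonic and locally bounded above, uniformly in $n$. Apply (b) at the centre of a circle, and apply (a) and Fatou's lemma on the circle. This yields the mean value inequality for $\varphi$, so $\varphi$ is subharmonic. As it is nonconstant on every right half-plane, the maximum principle gives $\varphi<0$ for $\re z>x^*$.

\subsection{The regularised determinant}
We deform the couplings to $(u,l)=\sqrt w\,(e^{h\theta},e^{-h\theta})$ with $0\le h\le1$. The original model is $h=1$, the matrix is antisymmetric at $h=0$, and $M_V$ does not depend on $h$. For $\eta>0$ let
\begin{equation}
\bH=\begin{pmatrix}\eta&\bX\\-\bX^\dagger&\eta\end{pmatrix},\qquad
\mathcal L_\eta=\log\det\bH=\log\det(\eta^2+\bX\bX^\dagger).
\end{equation}
Since $\|\bH^{-1}\|\le1/\eta$, one edge changes $\mathcal L_\eta$ by at most $4\log(1+b/\eta)$. We may therefore discard the edges at vertices of large degree and approximate the logarithm by a polynomial. Each diagonal entry then depends on a finite neighbourhood, and it does not depend on the signs if that neighbourhood is a tree. The law of large numbers for neighbourhoods gives a deterministic $U_\eta$ with
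\begin{equation}\label{eq:uniform}
\max_{\text{signs}}\big|\mathcal L_\eta/2N-U_\eta(z)\big|\to0
\end{equation}
in probability and in mean. Let $U$ be the decreasing limit of $U_\eta$ as $\eta\to0$ at $h=1$, and let $U^0$ be the same limit at $h=0$.

At $h=0$ all singular values of $\bX$ are at least $\re z$, so $N^{-1}\log|\det\bX|\to U^0$. This function and $N^{-1}\log|M_V|$ are both harmonic on $\HH$, with gradients at most $1/\re z$. By Eq.~(\ref{eq:far}) their difference is $O(1/N)$ far to the right, with probability arbitrarily close to one. Every subsequential limit of the difference thus vanishes. Hence $U^0$ is harmonic and
\begin{equation}\label{eq:U0}
N^{-1}\log|M_V|\to U^0\quad\text{in probability.}
\end{equation}

On a tree, Schur's formula shows that the $2\times2$ block of $\bH^{-1}$ at the root is $\left(\begin{smallmatrix}\alpha&-\bar{\tilde g}\\ \tilde g&\beta\end{smallmatrix}\right)$, where
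\begin{equation}\label{eq:cavity}
\begin{gathered}
\alpha=Q/D,\qquad\beta=P/D,\qquad\tilde g=\bar{\tilde\zeta}/D,\qquad D=|\tilde\zeta|^2+PQ,\\
P=\eta+\sum_ju_j^2\beta_j,\qquad Q=\eta+\sum_jl_j^2\alpha_j,\qquad\tilde\zeta=z+\sum_jw_j\tilde g_j .
\end{gathered}
\end{equation}
These are the cavity equations of Ref.~\cite{MCN}. Induction gives $\re\tilde\zeta\ge x$ and $\re(1/\tilde g)\ge x$. Exchanging $u$ and $l$ shows that $\alpha$ and $\beta$ have the same law.

If the ball of radius $n+1$ around a vertex is a tree, truncation at depth $n$ changes its row of $\bH^{-1}$ by at most $(b/\re\eta)^{n+1}/\re\eta$ times the size of generation $n+1$. Vitali's theorem in $\eta$ then shows, as in Ref.~\cite{BL}, that the root blocks of the truncated trees converge. It also shows that the blocks of $\bH^{-1}$ at finitely many random vertices of $G$ converge to independent copies of this limit, while the blocks between them vanish.

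Adding a vertex therefore multiplies $\det\bH$ asymptotically by $D$. Adding an edge multiplies it by
\begin{equation}
E=E_0+u^2p+l^2q,\qquad p=\alpha\beta',\quad q=\beta\alpha',\quad E_0=1+2w\re(\tilde g\tilde g')+\frac{w^2}{DD'},
\end{equation}
where primes denote an independent copy. Here $\kappa^{-2}\le|1+w\tilde g\tilde g'|^2\le E_0\le\kappa^2$. Differentiate $\av{\mathcal L_\eta}$ in $c$ and in $h$, and take its increment from $N$ to $N+1$ as in Ref.~\cite{ASS}. The last step adds one vertex and removes on average $c/2+o(1)$ edges. Dominated convergence gives, with derivatives understood in integrated form,
\begin{equation}\label{eq:ident}
\partial_cU_\eta=\tfrac14\av{\log E},\qquad
\partial_hU_\eta=\tfrac c2\av{\theta J},\qquad
2U_\eta=\av{\log D}-\tfrac c2\av{\log E}.
\end{equation}
The quantity $J=(u^2p-l^2q)/E\in[-1,1]$ is the current induced by the imaginary gauge field $h\theta$ of Hatano and Nelson \cite{HN}.

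\begin{lemma}\label{lem:tight}
For fixed $z\in\HH$, the variables $\alpha$ and $\beta$ are tight, uniformly over $\eta\le1$, $h\in[0,1]$ and mean degrees in $[1,c]$.
\end{lemma}
\begin{proof}
Let $D^{(j)}$ be $D$ with child $j$ removed. Since the offspring law is Poisson, the last identity in Eq.~(\ref{eq:ident}) reads
\begin{equation}
2U_\eta=\Big\langle\log D-\tfrac12\sum_j\log(D/D^{(j)})\Big\rangle .
\end{equation}
Let $j_1$ and $j_2$ be the children giving the largest terms in $P$ and $Q$. All other children have $D/D^{(j)}\le\max\{4,\kappa^2\}$, and all the $D$'s are at least $x^2$. Whether or not $j_1=j_2$, the expression averaged is thus at least $\frac12\log D^{(j_1)}-C(1+\deg o)$, where $D^{(j_1)}$ means $D$ for a childless root. Since $U_\eta\le U_1\le C$, we obtain $\av{\log^+D^{(j_1)}}\le C$.

Choose $b_0>0$ with $\Prob[u,l\ge b_0]\ge1/2$ at $h=1$, and hence at all $h$. With probability at least $\Prob[\beta>t]^4/C$, the root has four children with couplings at least $b_0$, two with $\alpha>t$ and two with $\beta>t$. Then $D^{(j_1)}\ge b_0^4t^2$. Hence $\Prob[\beta>t]^4\le C/\log t$ for large $t$.
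\end{proof}

Since $\log E$ is tight and $|\log E|\le4\log(1+b/\eta)$, we have $\av{|\log E|}=o(\log(1/\eta))$ as $\eta\to0$. Displaying the mean degree as an argument, Eq.~(\ref{eq:ident}) gives
\begin{equation}\label{eq:cont}
U_\eta(c-\epsilon)\to U(c)\quad\text{and}\quad U_{\sqrt\eta}(c-\epsilon)\to U(c)\qquad\text{for }\epsilon=1/\log(1/\eta)\to0 .
\end{equation}

\subsection{The sign of the free energy locates the spectrum}

\begin{proposition}\label{prop:dich}
If $\varphi(z)<0$ then $U(z)=U^0(z)$. If $\varphi(z)>0$ then $U(z)>U^0(z)$. In all cases $U\ge U^0$.
\end{proposition}
\begin{proof}
By Eq.~(\ref{eq:ident}), $U-U^0=\lim_{\eta\to0}\frac c2\int_0^1\av{\theta J}\,dh$. Exchanging the two copies exchanges $p$ and $q$, so
\begin{equation}\label{eq:current}
\av{\theta J}=\frac12\av{\theta(u^2-l^2)\frac{E_0(p+q)+2(u^2+l^2)pq}{(E_0+u^2p+l^2q)(E_0+u^2q+l^2p)}}\ge0 .
\end{equation}
The free energy $\varphi_h$ of the deformed model is continuous in $h$ by Eq.~(\ref{eq:quasi}). It is nondecreasing, because $\av{u^s\,|\,w}=w^{s/2}\av{\cosh(sh\theta)\,|\,w}$.

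\emph{The case $\varphi<0$.} Then $\varphi_h<0$ for all $h\le1$. On a finite tree, the Cauchy-Schwarz inequality gives, for every row vector $r$,
\begin{equation}
\beta=\eta\,[(\eta^2+\bX^\dagger\bX)^{-1}]_{oo}\le\eta\|r\|^2+\eta^{-1}\|e_o-r\bX\|^2 .
\end{equation}
For finitely supported $r$ this passes to the infinite tree. Take $r_v=g_oA_{ov_1}g_{v_1}\cdots g_v$ down to depth $n$, and zero below. By Eq.~(\ref{eq:g}), $e_o-r\bX$ is supported at depths $n$ and $n+1$, and its squared norm is at most $CZ_n+Z_{n+1}$. Letting $n\to\infty$ and using Lemma~\ref{lem:growth}(a), we find $\beta\le\eta x^{-2}\sum_kZ_k$ with an almost surely finite sum. Thus $\alpha,\beta$ and $J$ tend to zero in probability, and $U=U^0$.

\emph{The case $\varphi>0$.} Then $\varphi_h>0$ on an interval of $h>0$. By Fatou's lemma it suffices to show $\liminf_{\eta\to0}\av{\theta J}>0$ for each such $h$. Suppose that $\av{\theta J}\to0$ along a sequence. Equation~(\ref{eq:current}) and Lemma~\ref{lem:tight} force $\alpha\beta'\to0$, hence $\alpha,\beta\to0$, in probability. Since $|\tilde g-1/\tilde\zeta|\le PQ/x^3$, Lemma~\ref{lem:memory} then gives $1/D_v\to|g_v|^2$ in probability at every vertex.

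Apply Lemma~\ref{lem:growth}(b) with $y=0$. Iterating $\beta\ge\sum_ju_j^2\beta_j/D$ shows that, for fixed $k$ and with probability tending to one along the sequence,
\begin{equation}
\beta_o\ge\tfrac12\,\omega^k\sum_{v\in B_k}\beta_v .
\end{equation}
As $\beta>0$, there is $t_\eta>0$ with $\Prob[\beta\ge t_\eta]\ge p_1/2\ge\Prob[\beta>t_\eta]$. The $\beta_v$ are independent copies of $\beta$, independent of $B_k$. For large $k$, and uniformly in $\eta$, at least $p_1\mu^k/4$ of them are at least $t_\eta$ with probability above $3p_1/4$. Choose $k$ also so large that $p_1(\mu\omega)^k>8$. Then $\Prob[\beta_o>t_\eta]>p_1/2$ for small $\eta$, a contradiction.
\end{proof}

Showing that the cavity fields do not vanish is also the key step in Ref.~\cite{CZ}, where rotational symmetry converts it into a statement about the spectrum. Here the positivity of the current plays that role.

\section{Spectra of large antagonistic matrices}\label{sec:spectra}

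\subsection{The spectral distribution}
We compare $\log|\det\bX|$ with a second moment and conclude by concentration, which is the strategy of Han and Song \cite{HS}. At bounded degree we average over the signs only, and write this average as $\av{\cdot}_\sigma$. The main step is the following lemma, proved in Appendix~\ref{app:close}.

\begin{lemma}\label{lem:close}
For $z\in\HH$, $(2N)^{-1}\log\av{|\det\bX|^2}_\sigma\to U(z)$ in probability.
\end{lemma}

Fix $t>0$. By Eq.~(\ref{eq:uniform}), w.h.p.\ $|\det\bX|\le e^{N(U+t)}$ for all signs. Together with Lemma~\ref{lem:close}, this shows that w.h.p.\ a fraction at least $e^{-4tN}$ of the signs give $|\det\bX|\ge e^{N(U-t)}$. Hence, w.h.p.\ over $G$,
\begin{equation}\label{eq:rare}
\Prob\big[\log|\det\bX|\ge N(U-t)\,\big|\,G\big]\ge\tfrac12e^{-4tN}.
\end{equation}

As a function of one edge, $\det\bX=c_0+c_1A_{ij}+c_2A_{ji}+c_3A_{ij}A_{ji}$, and almost surely the coefficients are not all zero. Let $Y=\log(|\det\bX|/\max_m|c_m|)$. Then $Y\le C$. Integrating over $A_{ij}$ and $A_{ji}$ in turn, the bounded density gives $\Prob[Y<-\tau]\le Ce^{-\tau/2}$. Thus $\av{e^{a(Y-\av Y)}}\le e^{Ca^2}$ for $|a|\le1/4$, uniformly in the coefficients.

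By Jensen's inequality, the same bound holds for each increment of the martingale that reveals the couplings edge by edge. Given a graph with at most $cN$ edges, $\log|\det\bX|$ therefore deviates from its conditional mean by $\tau N$ with probability at most $2e^{-\tau^2N/C}$, for small $\tau$. Comparison with Eq.~(\ref{eq:rare}) shows that this mean is at least $N(U-C\sqrt t)$. We conclude that
\begin{equation}\label{eq:pot}
N^{-1}\log|\det\bX|\to U(z)\quad\text{in probability.}
\end{equation}

Since $-\bA$ has the law of $\bA$, this holds for all $z$ off the imaginary axis, with $U(-z)=U(z)$. The bound $\av{N^{-1}\sum_j|\lambda_j|^2}\le cb^2$ makes the spectral distributions tight and their potentials bounded in mean square on compact sets. Hence Eq.~(\ref{eq:pot}) holds in $L^1_{\rm loc}$, and the spectral distribution converges to
\begin{equation}
\rho=\frac1{2\pi}\nabla^2U=\lim_{\eta\to0}\frac1\pi\,\partial_{\bar z}\av{\tilde g},
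\end{equation}
which is the cavity prediction.

By Proposition~\ref{prop:dich}, $U=U^0$ is harmonic for $\re z>x^*$, so $\rho$ vanishes there. Suppose that $\rho$ vanished on $\re z>x$ for some $0<x<x^*$. On that half-plane $U-U^0$ would agree almost everywhere with a harmonic function that is zero for $\re z>x^*$, and so zero throughout. This contradicts $U>U^0$ on the open set $\{\varphi>0\}$. If $x^*=0$, symmetry places $\rho$ on the imaginary axis. This proves Theorem~\ref{thm:main}(i).

\subsection{Eigenvalues outside the bulk}
We show that $F_N$ converges to a random analytic function, in the spirit of Refs.~\cite{BCG,Coste}. The terms of Eq.~(\ref{eq:F}) are treated according to their size. The next lemma is proved in Appendix~\ref{app:middle}.

\begin{lemma}\label{lem:middle}
If $\varphi(z_0)<0$, there are $s\in(0,2]$ and $\delta,a>0$ such that $\big\langle\sum_{|\Gamma|=k}|T_\Gamma(z)|^s\big\rangle\le Ce^{-ak}$ for all $z$ near $z_0$, all large $N$ and all $k\le\delta N$.
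\end{lemma}

\emph{Intermediate terms.} Let $\mathcal F$ be a family of $\Gamma$'s with $L<|\Gamma|\le\delta N$, chosen without regard to the signs. Orthogonality and $s\le2$ give
\begin{equation}\label{eq:middle}
\Big\langle\Big|\sum_{\mathcal F}T_\Gamma\Big|^s\Big\rangle\le\Big\langle\Big(\sum_{\mathcal F}|T_\Gamma|^2\Big)^{s/2}\Big\rangle\le Ce^{-aL}.
\end{equation}
The function $|\sum_{\mathcal F}T_\Gamma|^s$ is subharmonic, so its supremum on a disc is controlled by its integral on a larger disc. On any compact subset of $\mathcal O$, a finite cover thus gives a $\delta$ for which these sums are tight in the supremum norm. They tend to zero in probability as $L\to\infty$, uniformly in large $N$.

\emph{Large terms.} Let $\mathcal K\subset\mathcal O$ be compact. Choose a bounded domain with closure in $\mathcal O$ that contains $\mathcal K$ and a closed disc far to the right. Take $\delta$ for this closure, and let $F_N^>=\sum_{|\Gamma|>\delta N}T_\Gamma$.

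By Eqs.~(\ref{eq:U0}) and (\ref{eq:pot}) and Proposition~\ref{prop:dich}, $N^{-1}\log|F_N|\to0$ in probability at each point of $\mathcal O$. These subharmonic functions are w.h.p.\ locally bounded above. Their positive parts therefore tend to zero in $L^1_{\rm loc}$, and hence locally uniformly. Since $F_N-F_N^>$ is tight, $N^{-1}\log|F_N^>|\le o(1)$ on the domain. On the distant disc, Eq.~(\ref{eq:far}) with $|z|\ge2R$ gives the stronger bound $-\delta\log2+o(1)$. The harmonic measure of the disc is bounded below on $\mathcal K$. By the two-constants theorem \cite{Ransford}, $F_N^>$ is w.h.p.\ exponentially small on $\mathcal K$.

\emph{Short cycles.} The cycles of length at most $L$, with their neighbourhoods of any fixed radius, converge in law to those of the Poisson family, and these neighbourhoods are w.h.p.\ disjoint \cite{Bollobas}. By Eq.~(\ref{eq:HL}) and Lemma~\ref{lem:memory}, the part of Eq.~(\ref{eq:F}) that uses only such cycles converges in law, locally uniformly, to
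\begin{equation}
\Pi_L(z)=\prod_{|\mathcal C|\le L}\frac{\chi_{\mathcal C}(z)}{M_{\mathcal C}(z)} .
\end{equation}
Here $M_{\mathcal C}\ne0$ is the matching polynomial of the cycle with activities $\zeta_i(z)$. Each factor tends to one as $z\to+\infty$, so none vanishes identically.

All remaining terms have $|\Gamma|>L$. The two previous steps show that $\Pi_L$ is Cauchy in probability and that $F_N$ converges in law to its limit $F$, locally uniformly on $\mathcal O$. Now apply Eq.~(\ref{eq:middle}) to the nonempty $\Gamma$'s whose cycles all have lengths in $(L,L']$. Letting $N\to\infty$ and then $L'\to\infty$ shows that the product over $|\mathcal C|>L$ is uniformly close to one on $\mathcal K$, with probability tending to one as $L\to\infty$. The zeros of $F$ in $\mathcal K$ are thus exactly those of finitely many factors. Hurwitz's theorem proves Theorem~\ref{thm:main}(ii).

\subsection{The leading eigenvalue}
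Fix $x>x^*$. By Eq.~(\ref{eq:far}), the probability of an eigenvalue with $\re z\ge x$ and $|z|\ge R$ is $O(R^{-3})$, uniformly in $N$. So no eigenvalue escapes to infinity in this half-plane, and the limit process has finitely many points there. Part (i) gives $\re\lambda_1\ge x^*-o(1)$ w.h.p. Hence $\re\lambda_1$ converges in law to the supremum of $x^*$ and the real parts of the zeros of the $\chi_{\mathcal C}$.

The number of cycles with a zero in $\re z>d$ is Poisson with mean $\sum_\ell c^\ell\pi_\ell(d)/2\ell$, which proves Eq.~(\ref{eq:law}). For $d>x^*$ this number is almost surely finite, so its mean is finite. Finally, the symmetric part of $\bA_{\mathcal C}$ has norm at most $b$ and $\re\zeta_i\ge\re z$, so $\chi_{\mathcal C}\ne0$ for $\re z>b$. This completes the proof of Theorem~\ref{thm:main}.

\section{Influence of the asymmetry of the couplings}\label{sec:asym}

In the tunable model $\theta$ is independent of $w$, so
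\begin{equation}\label{eq:tun}
\Lambda_s(z)=\Lambda^0_s(z)+\log\Theta(sh),\qquad\Theta(t)=\frac{\sinh t}{t},
\end{equation}
where $\Lambda_s^0$ belongs to $u=l=\sqrt w\le\sqrt2$. Since $0\le(\log\Theta)'\le1$, the free energy $\varphi_h(z)$ is nondecreasing and $1$-Lipschitz in $h\ge0$. Let
\begin{equation}
v=\min_{t>0}\frac{\log c+\log\Theta(t)}t .
\end{equation}
The ratio is positive, diverges at zero and tends to one from below at infinity. Hence $0<v<1$, and the minimum is attained at some $t^*$.

\subsection{Strong asymmetry}
For $h\ge t^*/2$, the choice $s=t^*/h$ gives $\varphi_h(z)\le vh+\log(\sqrt2/\re z)$. On the other hand, Eq.~(\ref{eq:jensen}) applied to $\Lambda^0_2$ gives $\Lambda_2(x)\ge\log\Theta(2h)-2\log x-C$ for real $x\ge1$. These two bounds prove Theorem~\ref{thm:mean}.

\subsection{The bulk leaves the imaginary axis before it reaches the positive real axis}
We first show that $\varphi_0(x)\to-\infty$ as $x\downarrow0$ when $2c\log c<1$. The same threshold governs the localisation of zero modes of undirected random graphs \cite{BG}. Two steps of Eq.~(\ref{eq:g}) give
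\begin{equation}
x\zeta_o=x^2+\sum_j\frac{w_{oj}}{1+\sum_kw_{jk}/(x\zeta_k)} .
\end{equation}
By induction on the depth of truncation, $x\zeta_o(x)$ is increasing in $x$. Let $\zeta^0\ge0$ be its limit at zero. The probability $\pi_0=\Prob[\zeta^0=0]$ solves the Karp-Sipser equation $\pi_0=\exp(-ce^{-c\pi_0})$ \cite{KS}. The right side has slope at most $c/e<1$, so the solution is unique and satisfies $\pi_0=e^{-c\pi_0}$. The condition $2c\log c<1$ is then equivalent to $c^2\pi_0<1$. Choose $t>c$ and $\epsilon>0$ such that $p=\Prob[\zeta^0<\epsilon]$ obeys $pt^2<1$.

Call a site of the path \emph{heavy} if $\zeta^0\ge\epsilon$, so that $\zeta\ge\epsilon/x$, and \emph{light} otherwise. All terms of $K_n$ are positive. Keep only a matching that leaves the heavy sites unmatched and pairs up consecutive light sites. As $w\ge1$, a run of light sites contributes at least $1$ if its length is even, and at least $x$ if it is odd. Summing over run lengths gives, for $x\le1$,
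\begin{equation}
\sum_nt^n\av{K_n^{-s}}\le\frac{x^{-s}}{1-pt}\sum_{m\ge0}\left[\frac{(1-p)\,t\,\epsilon^{-s}(x^s+pt)}{1-p^2t^2}\right]^m .
\end{equation}
As $x\to0$ and then $s\to0$, the bracket tends to $(1-p)pt^2/(1-p^2t^2)<1$. For every small $s$ we thus have $\limsup_{x\downarrow0}\varphi_0(x)\le s^{-1}\log(c/t)+\log\sqrt2$. Letting $s\to0$ proves the claim.

Consequently $\psi(h)=\max_{x>0}\varphi_h(x)$ is attained and is continuous in $h$. Equations~(\ref{eq:jensen}) and (\ref{eq:tun}) give $\varphi_h(1)\ge vh-C$, so $\psi>0$ for large $h$. At $h=0$, iterating $g_o=g_o^2(x+\sum_jw_{oj}g_j)$ gives $\sum_vW_vg_v^2\le1/x^2$. Averaging yields $\sum_nc^n\av{f_{n+1}^2}<\infty$, so $\Lambda_2^0(x)<0$ by Eq.~(\ref{eq:quasi}). Hence $\psi(0)<0$.

Let $h_1>0$ be the first zero of $\psi$. The nonconstant subharmonic function $\varphi_{h_1}$ vanishes at an interior point of $\HH$. By the maximum principle it is positive at some $z_1\in\HH$. For $h$ slightly below $h_1$ we then have $\varphi_h(z_1)>0$ and $\psi(h)<0$. This proves Theorem~\ref{thm:osc}.

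\section{Discussion and outlook}\label{sec:disc}

Predator-prey signs keep every ratio of matching polynomials in the right half-plane, whatever the degrees. Hubs therefore cannot push eigenvalues to the right on their own, and only cycles can. Short cycles give the Poisson outliers in Eq.~(\ref{eq:law}). Long cycles matter only when the number of long paths outweighs their attenuation, and the balance between the two fixes $x^*$. This balance involves the paths that actually occur in the graph, which is why it is governed by a quenched free energy and not by a mean.

Several questions remain open. Theorem~\ref{thm:main} covers Model A, but Theorems~\ref{thm:mean} and \ref{thm:osc} concern the tunable model. We have not located the transition to oscillations in Model A, reported near $c=2.75$ in Ref.~\cite{MCN}. Nor have we decided whether the minimum in Eq.~(\ref{eq:phi}) lies at $s=2$ on the spectral boundary of that model. Both are now questions about the function $\varphi$ alone. For other degree distributions, or for unbounded couplings, we have proved only Proposition~\ref{prop:general}. It would also be interesting to know whether $x^*=0$ for $c$ close to one, which would give a phase where the bulk is purely imaginary despite the presence of a giant component.

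\appendix

\section{Growth of the polymer partition function}\label{app:growth}
We prove Lemma~\ref{lem:growth}. For Poisson offspring, the mean of a sum over generation $n$ is $c^n$ times an average over one path with independent trees attached. Along that path, $\prod_{i<n}g_{v_i}$ equals $1/K_n$ with the last activity shifted by $wg_v$. By Eq.~(\ref{eq:lip}), $W_v$ is within a constant factor of $|f_n|^2$. For $s\le2$ this gives $\langle Z_n^{s/2}\rangle\le Ce^{n\Lambda_s}$, and part (a) follows from the Borel-Cantelli lemma.

For part (b) we embed a branching process, following Biggins \cite{Biggins}. For $v$ at depth $n$, let $W_v^-\le W_v$ be the infimum of $W_v$ over the boundary values of Lemma~\ref{lem:memory} at depth $n$. It depends only on the first $n$ generations. By Eq.~(\ref{eq:lip}),
\begin{equation}
\log W_v^-\ge\log|f_n|^2-\frac2x\sum_{i=1}^n\Delta_i'-C,
\end{equation}
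where the $\Delta'_i$ are independent and distributed as $\Delta_i$. Lemma~\ref{lem:memory} and dominated convergence give $\av{\exp(t\sum_i\Delta_i')}=e^{o(n)}$ for each $t$. For any $p>1$, H\"older's inequality then yields
\begin{equation}
\av{(W_v^-)^r}\ge e^{-o(n)}\big\langle|f_n|^{2r/p}\big\rangle^p ,
\end{equation}
uniformly in $r\in[0,1]$. Since $y<\varphi$ and $c>1$, we have $\Lambda_{2r}>2ry$ on $[0,1]$. Taking $p$ close to one and then $n$ large, we obtain
\begin{equation}
\Psi(r):=\log\Big\langle\sum_{v\text{ at depth }n}(W_v^-e^{-2ny})^r\Big\rangle>0\qquad\text{on }[0,1].
\end{equation}

Let $r^*$ minimise the convex function $\Psi$ on $[0,1]$, and put $a=\Psi'(r^*)$ and $I=\Psi(r^*)-r^*a$. We have $a\ge0$ if $r^*=0$, $a\le0$ if $r^*=1$, and $a=0$ otherwise. In each case $I>0$ and $I+a>0$.

Split the tree into blocks of $n$ generations. The weights $W^-$ of different blocks are independent, and their product along a path is at most $W_v$. Fix $\epsilon>0$ with $3\epsilon<\min\{I,I+a\}$. By Cram\'er's theorem, for large $m$ the mean number of vertices at depth $mn$ whose product is at least $\omega=e^{m(2ny+a-\epsilon)}$ exceeds $e^{m(I-\epsilon)}$. Repeating this selection every $mn$ generations defines a supercritical Galton-Watson process $B_k$ with finite variance. With positive probability it eventually exceeds $\mu^k$, where $\mu=e^{m(I-2\epsilon)}$. This proves (b), with block length $mn$.

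\section{Closing open paths into a cycle}\label{app:close}
We prove Lemma~\ref{lem:close}. Put $Y_\eta=\av{\det(\eta^2+\bX\bX^\dagger)}_\sigma$. The upper bound follows from $Y_0\le Y_\eta$ and Eq.~(\ref{eq:uniform}).

By the Cauchy-Binet formula, $\det(\eta^2+\bX\bX^\dagger)$ is the sum of $\eta^{2k}$ times the squared moduli of all minors of size $N-k$. Each term of such a minor consists of $k$ disjoint directed paths, possibly single vertices, together with cycles, transpositions and fixed points. The deleted rows and columns fix the directions of the paths. Orthogonality in the signs gives
\begin{equation}\label{eq:gas}
Y_\eta=\sum_\Omega\eta^{2k(\Omega)}\,|M_{V\setminus\Omega}|^2\prod_{(i,j)\text{ in paths}}A_{ij}^2\ \prod_{\mathcal C\in\Omega}\big|A(\vec{\mathcal C})+A(\vec{\mathcal C}^{-1})\big|^2 ,
\end{equation}
where $\Omega$ runs over disjoint unions of $k(\Omega)$ directed paths and any number of cycles. All terms are nonnegative, and $Y_0$ collects those without paths.

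\emph{Few paths suffice.} Fix a small $\xi>0$ with $1/\xi$ an integer. For small $\eta$, let $\epsilon=1/\log(1/\eta)$, let $n$ be the least multiple of $1/\xi$ above $16/(\epsilon\xi^5)$, and let $\delta=\xi/n$. Build $G$ from a graph $G'$ of mean degree $c-\epsilon$ by adding each missing edge independently, with a probability that is at least $\epsilon/N$.

By Eqs.~(\ref{eq:uniform}) and (\ref{eq:cont}), both $Y_\eta(G')$ and $Y_{\sqrt\eta}(G')$ equal $\exp[2N(U+o_\eta(1))]$ w.h.p. The terms of $Y_\eta(G')$ with $k>\delta N$ sum to at most $\eta^{\delta N}Y_{\sqrt\eta}(G')$. They are negligible for small $\eta$, because $\delta\log(1/\eta)\to\xi^6/16>0$.

W.h.p.\ $G'$ has at most $cN$ edges and at most $o(N)$ disjoint cycles, since it has few short ones. Using $|a+a'|^2\le2|a|^2+2|a'|^2$ to orient the cycles, we get
\begin{equation}
Y_\eta(G')\le e^{o(N)}\sum_{\Omega:\,k\le\delta N}m(\Omega),\qquad m(\Omega)=|M_{V\setminus\Omega}(G')|^2\prod_{(i,j)\in\Omega}A_{ij}^2 ,
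\end{equation}
where all components of $\Omega$ are now directed.

\emph{Closing one configuration.} Condition on the weighted graph $G'$ and fix $\Omega$. Cut its components into $r$ directed pieces of $n$ vertices each. This discards at most $(\xi+o(1))N$ vertices. If $rn\le\xi N$, let $\Gamma(\Omega)$ be empty.

Otherwise, draw an arc from one piece to another if an added edge with $u,l\ge b_0$ joins the last $\xi n$ vertices of the former to the first $\xi n$ vertices of the latter. Here $b_0$ is as in Lemma~\ref{lem:tight}. For two disjoint sets of $\lceil\xi r\rceil$ pieces, at least $\xi^4r^2n^2/2$ such pairs of vertices are not edges of $G'$. The probability of no arc from the first set to the second is at most $\exp(-\epsilon\xi^4r^2n^2/4N)\le e^{-4r}$. There are at most $4^r$ pairs of sets, so w.h.p.\ all are joined.

We now use the depth-first search argument of Ref.~\cite{BKS}. At some moment the finished and unvisited pieces are equally numerous. No arc leads from the former to the latter, so the stack is a directed path through at least $(1-2\xi)r$ pieces. An arc from its last $\lceil\xi r\rceil$ pieces to its first $\lceil\xi r\rceil$ pieces closes it. This gives a directed cycle $\Gamma(\Omega)$ in $G$, made of vertices of $\Omega$.

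The cycle contains an added edge, whose ratio $l/u$ has no atoms even given $u,l\ge b_0$. Hence $|A(\Gamma)+A(\Gamma^{-1})|\ge|A(\Gamma)|/N$ w.h.p. All these probabilities are uniform in $\Omega$. By Markov's inequality, w.h.p.\ the configurations for which the construction succeeds carry at least half of $\sum m(\Omega)$.

\emph{Comparing weights.} In both cases $\Gamma(\Omega)$ differs from $\Omega$ in $O(\xi N)$ vertices and directed edges. Removed edges have weight at most $b$, and new ones have weight at least $b_0$. Each freed vertex multiplies $|M|$ by at least $x$. W.h.p.\ at most $\xi N$ edges are added to $G'$, and each multiplies $|M|$ by at least $1/\kappa$. The term of $\Gamma(\Omega)$ in $Y_0(G)$ is therefore at least $e^{-C\xi N}m(\Omega)$.

Since $G$ has $O(N)$ edges, each $\Gamma$ has at most $e^{C\xi\log(1/\xi)N}$ preimages. Hence $Y_0(G)\ge e^{-C\xi\log(1/\xi)N}Y_\eta(G')$ w.h.p., with $C$ independent of $\xi$ and $\eta$. Letting $\eta\to0$ and then $\xi\to0$ proves the lemma.

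\section{Contribution of cycles of intermediate length}\label{app:middle}
We prove Lemma~\ref{lem:middle}. Choose $s\le2$ with $\Lambda_s(z_0)<0$. By continuity there are $p>1$ and $a>0$ such that, on a closed disc around $z_0$,
\begin{equation}\label{eq:margin}
\log c+(\Lambda_{sp}-\log c)/p\le-3a .
\end{equation}

Fix a union $\Gamma$ of $r$ directed cycles, of lengths $\ell_1,\dots,\ell_r$, on $k\le\delta N$ vertices, and condition on its presence. Remove its vertices $v_1,\dots,v_k$ in order, cycle by cycle. Equation~(\ref{eq:HL}) writes $M_V/M_{V\setminus\Gamma}$ as a product of path polynomials $K_{\ell_j}(\hat\zeta)$. Here $\hat\zeta_i=z+\sum w\gamma$, the sum being over the neighbours of $v_i$ not yet removed, other than its successor. In particular $\re\hat\zeta_i\ge x$. We compare the $\hat\zeta_i$ with independent variables $\zeta_i$.

\emph{Coupling with trees.} Given $\epsilon,\epsilon'\in(0,1)$, choose $n_0$ with $\Prob[\Delta_{n_0}>\epsilon]<\epsilon'$. Choose $m$ so that the tree down to depth $n_0$ has fewer than $m$ vertices with probability above $1-\epsilon'$. Explore from $v_1,\dots,v_k$ in turn, breadth first to depth $n_0$. Examine only pairs leading to vertices that are neither in $\Gamma$ nor already found, and stop each exploration if it reaches $m$ vertices.

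At most $mk\le m\delta N$ vertices are used, so each offspring law is within $cm\delta+c^2/N$ of Poisson$(c)$ in total variation. For small $\delta$ we can thus couple the explorations to independent weighted trees, with root values $\zeta_i$ and root degrees $d_i$, which are independent of the couplings on $\Gamma$. Say that $i$ \emph{fails} if the coupling breaks, the cap $m$ is reached, or its tree has $\Delta_{n_0}>\epsilon$. Given the past, this has probability at most $3\epsilon'$.

Call an edge \emph{extra} if it joins two used vertices, is not an edge of $\Gamma$, and was not examined. Given the explorations, the number of extra edges is dominated by ${\rm Bin}(m^2k^2,c/N)$. Call $i$ \emph{spoiled} if it fails, if an extra edge touches its tree, or if $v_i$ is the first vertex of its cycle. For $B\ge1$, the number $\nu$ of spoiled indices satisfies
\begin{equation}\label{eq:spoil}
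\av{B^\nu}\le B^r\exp\big[k(3\epsilon'B+cm^2\delta B^2)\big].
\end{equation}
If $i$ is not spoiled, unfolding Eq.~(\ref{eq:HL}) for $n_0$ levels reproduces the tree recursion. Hence $|\hat\zeta_i-\zeta_i|\le\epsilon$.

\emph{Replacing the activities.} Replace $\hat\zeta_i$ by $\zeta_i$, one index at a time. Each step multiplies $K$ by $1+(\zeta_i-\hat\zeta_i)\gamma_i$, with $\gamma_i$ computed on the path. For an unspoiled index this has modulus at most $e^{\epsilon/x}$. For a spoiled one, Eq.~(\ref{eq:deg}) on the path bounds it by
\begin{equation}
2b^2/x^2+|\zeta_i|/x\le C(1+d_i)\le(C/\epsilon)e^{\epsilon d_i}.
\end{equation}
Therefore
\begin{equation}
\Big|A(\Gamma)\frac{M_{V\setminus\Gamma}}{M_V}\Big|\le\mathcal R\prod_{j=1}^r|f_{\ell_j}|,\qquad
\mathcal R=(C/\epsilon)^\nu\exp\Big(\frac{\epsilon k}x+\epsilon\sum_id_i\Big),
\end{equation}
with independent factors $f_{\ell_j}$.

Let $q=p/(p-1)$. Choose $\epsilon$, then $\epsilon'$, then $\delta$ small. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:spoil}) give $\av{\mathcal R^{sq}}^{1/q}\le C^re^{ak}$. By H\"older's inequality and Eqs.~(\ref{eq:quasi}) and (\ref{eq:margin}),
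\begin{equation}
\Big\langle\Big|A(\Gamma)\frac{M_{V\setminus\Gamma}}{M_V}\Big|^s\ \Big|\ \Gamma\subset G\Big\rangle\le C^rc^{-k}e^{-2ak}.
\end{equation}

\emph{Summing over $\Gamma$.} Passing from undirected to directed cycles costs a factor $2^r$. Each $\Gamma$ is present with probability $(c/N)^k$, and its vertex set can be chosen in at most $N^k/k!$ ways. For an integer $B$, the sum of $B^r$ over the permutations of $k$ points is $k!\binom{k+B-1}{k}\le k!\,(k+1)^B$. Hence $\big\langle\sum_{|\Gamma|=k}|T_\Gamma|^s\big\rangle\le(k+1)^Ce^{-2ak}$, which proves the lemma.

\end{document}
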